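# Sharp mass bounds for five-flavored pentaquarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions for molecular pentaquarks with quark content $udsc\bar b$ and $udsb\bar c$ have so far depended on a chosen cutoff or subtraction constant. We keep the vector-meson exchange interaction at its standard strength, allow it any nonincreasing radial profile, and require that it reproduce the $P_c(4312)$. We prove that a square well then binds the heavier partners least, and that among log-concave profiles an exponential binds them most. It follows that 34 five-flavored states are bound for every profile. For log-concave profiles, 28 of them lie in mass windows at most 16 MeV wide. The $B\Xi_c'$ molecule is bound by at least 29.9 MeV, and the lightest $udsc\bar b$ molecule lies below 7595 MeV, where it cannot decay to $B_s\Lambda_c$. A second optimal inequality covers nonlocal and spin-dependent forces of finite range.

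*Introduction:* Hidden-charm $\bar D^{(*)}\Sigma_c$ molecules were predicted from vector-meson exchange [1], and LHCb has found three narrow peaks just below these thresholds [2]. Peng et al. [3] used light- and heavy-flavor symmetry to infer partners made of five different flavors. Shen and Meißner [4] obtained $B^{(*)}\Xi_c^{(\prime)}$ bound states with binding energies of about 10–30 MeV in a coupled-channel calculation. Lin et al. [5] enlarged the list to 34 poles by adding spin-3/2 baryons, isovector channels and the $udsb\bar c$ sector. Wang and Liu [6] included scalar and pseudoscalar exchanges. Most recently, Suntharawirat et al. [7] joined the spin sectors and reported two further poles below the $B_s^{(*)}\Lambda_c$ thresholds.

All of these masses depend on a regulator. In Ref. [4], changing the subtraction constant from $-3.0$ to $-3.2$ moves the $B\Xi_c'$ binding energy from 0.8 to 29 MeV. In Ref. [7] the binding is lost at $-2.9$. Some regulator dependence is unavoidable when heavy flavors are related [8]. The only regulator-independent statement we know for these states is that binding cannot decrease with the reduced mass [3], which gives 8.9 MeV for $B\Xi_c'$.

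Here we determine the full range of this dependence over an infinite-dimensional class of local regulators. The results are theorems about nonrelativistic Hamiltonians, and their only inputs are hadron masses and the pion decay constant.

*Theoretical Framework:* For nonrelativistically normalized states, the light-vector exchange kernel of Refs. [1,4] is the contact potential $C_{ab}\,\delta^3(\mathbf r)/4f^2$, with $f=92$ MeV. We give it an unspecified shape,

$$H_{ab}=\Big(M_a+\frac{p^2}{2\mu_a}\Big)\delta_{ab}+C_{ab}\,v(r),\qquad \int d^3r\,v=\frac1{4f^2},\tag{1}$$

where $M_a$ and $\mu_a$ are the threshold and reduced mass of channel $a$. By flavor symmetry, $v$ is common to all channels. The isospin-1/2 $\bar D\Sigma_c$ channel and the isoscalar $B\Xi_c'$ channel each decouple, with $C=-1$. The remaining blocks have

$$C=\begin{pmatrix}C_{11}&-\sqrt2\\-\sqrt2&0\end{pmatrix},\qquad C_{11}=\begin{cases}-1,&(B\Xi_c,\,B_s\Lambda_c),\ I=0,\\+1,&(B\Xi_c',\,B_s\Sigma_c),\ I=1.\end{cases}\tag{2}$$

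The same coefficients hold for the spin partners and for $udsb\bar c$. Channels such as $B_c\Lambda$ require heavy-meson exchange and are omitted.

We call $v$ *admissible* if it is nonnegative, nonincreasing and square integrable, and if the $\bar D\Sigma_c$ ground state is the $P_c(4312)$. This means a binding energy $E_0=8.9$ MeV at $\mu_0=1060.3$ MeV. The allowed shapes include the vector propagator with monopole, dipole or Gaussian form factors. The subclass with concave $\ln v$ contains the Gaussian, super-Gaussian and Woods–Saxon shapes, but not those with a Yukawa tail.

**Theorem 1.** *Let $v$ be admissible and $\lambda=c\mu/\mu_0>1$. The ground state of $p^2/2\mu-c\,v$ has binding energy $E\ge E_{\min}(\mu,c)$, where*

$$E_{\min}=c\,v_0\cos^2\theta,\qquad \frac{\theta}{\sin\theta}=1.9366\sqrt\lambda,\qquad \frac\pi2<\theta<\pi,\tag{3}$$

*and $v_0=111.25$ MeV. If $\ln v$ is concave, then also $E\le E_{\max}(\mu,c)$, where*

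$$E_{\max}=\frac{(\nu\beta)^2}{8\mu},\qquad j_\nu=2.8936\sqrt\lambda,\tag{4}$$

*$\beta=839.9$ MeV, and $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. Both bounds are attained, by a square well and by $v\propto e^{-\beta r}$, respectively. The lower bound also holds if $\int d^3r\,v<1/4f^2$.*

The proof is in the Supplemental Material. It uses the sign-change method of Karlin and Novikoff [9]. Spectral comparison of potentials that cross twice goes back to Hall and Katatbeh [10], who order two energies at one coupling. Here the two potentials agree in energy at one coupling, and we order them at every larger coupling.

Theorem 1 also controls the two-channel blocks. In the trial state $(\sqrt x,\sqrt{1-x})\,\psi(r)$, the Hamiltonian reduces to a single channel with

$$\bar M=xM_1+(1-x)M_2,\quad \frac1{\bar\mu}=\frac x{\mu_1}+\frac{1-x}{\mu_2},\quad \bar c=2\sqrt{2x(1-x)}-xC_{11}.$$

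In the other direction, $C\ge-\mathrm{diag}(c_1,c_2)$ whenever $c_2>0$ and $(c_1+C_{11})c_2=2$. Since $v\ge0$, the lowest mass $M$ of the block obeys

$$\min_a\big[M_a-E_{\max}(\mu_a,c_a)\big]\le M\le\bar M-E_{\min}(\bar\mu,\bar c),\tag{5}$$

provided each $\lambda$ involved exceeds one. Only the left inequality requires log-concavity.

*Results and discussion:* The resulting spectrum is given in Table I. Every upper limit lies below the lowest threshold of its block. Counting spins, all 34 states of the types found in Ref. [5] therefore exist for every admissible profile. For $I=1$, the five-flavored state is the $I_3=0$ member.

**Table I.** Masses of the negative-parity states in MeV, rounded outward. Upper limits hold for all admissible profiles, and lower limits for log-concave ones. "Thr." is the lowest threshold of the block.

| $I$ | $2J$ | $udsc\bar b$ | Thr. | Mass | $udsb\bar c$ | Thr. | Mass |
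|---|---|---|---|---|---|---|---|
| 0 | 1 | $B\Xi_c,\ B_s\Lambda_c$ | 7653.4 | 7502–7595 | $\bar D\Xi_b,\ \bar D_s\Lambda_b$ | 7588.0 | 7454–7529 |
| 0 | 1,3 | $B^*\Xi_c,\ B_s^*\Lambda_c$ | 7701.9 | 7547–7642 | $\bar D^*\Xi_b,\ \bar D_s^*\Lambda_b$ | 7731.8 | 7585–7668 |
| 0 | 1 | $B\Xi_c'$ | 7858.0 | 7816–7829 | $\bar D\Xi_b'$ | 7802.4 | 7776–7782 |
| 0 | 1,3 | $B^*\Xi_c'$ | 7903.2 | 7861–7874 | $\bar D^*\Xi_b'$ | 7943.7 | 7913–7921 |
| 0 | 3 | $B\Xi_c^*$ | 7925.1 | 7882–7895 | $\bar D\Xi_b^*$ | 7821.3 | 7795–7801 |
| 0 | 1,3,5 | $B^*\Xi_c^*$ | 7970.3 | 7927–7940 | $\bar D^*\Xi_b^*$ | 7962.6 | 7932–7940 |
| 1 | 1 | $B\Xi_c',\ B_s\Sigma_c$ | 7820.4 | 7790–7804 | $\bar D\Xi_b',\ \bar D_s\Sigma_b$ | 7781.5 | 7759–7767 |
| 1 | 1,3 | $B^*\Xi_c',\ B_s^*\Sigma_c$ | 7868.9 | 7836–7852 | $\bar D^*\Xi_b',\ \bar D_s^*\Sigma_b$ | 7925.3 | 7896–7908 |
| 1 | 3 | $B\Xi_c^*,\ B_s\Sigma_c^*$ | 7885.0 | 7854–7869 | $\bar D\Xi_b^*,\ \bar D_s\Sigma_b^*$ | 7800.9 | 7779–7786 |
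| 1 | 1,3,5 | $B^*\Xi_c^*,\ B_s^*\Sigma_c^*$ | 7933.5 | 7902–7916 | $\bar D^*\Xi_b^*,\ \bar D_s^*\Sigma_b^*$ | 7944.7 | 7915–7927 |

For the 14 single-channel states the windows are optimal, up to rounding. In particular,

$$29.9\ \text{MeV}\le E(B\Xi_c')\le41.4\ \text{MeV}.\tag{6}$$

No admissible profile gives the value of about 10 MeV found in Refs. [4,7], where the subtraction constant was chosen between its hidden-charm and hidden-bottom values.

The $B\Xi_c$–$B_s\Lambda_c$ ground state lies at least 58 MeV below the $B_s\Lambda_c$ threshold, and 125 MeV or more below the pole at 7720 MeV in Ref. [4]. Its two spin partners are also below $B_s\Lambda_c$. These three states therefore cannot appear as peaks in $B_s^{(*)}\Lambda_c$, and they should be sought in $B_c^{(*)}\Lambda$. A pole below this threshold was already reported at 7596 MeV in Ref. [7], with a warning about its scheme dependence. It lies where the dimensionally regularized loop functions are positive, a region known to produce spurious poles [11,12]. Our bound is variational and is free of this problem.

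The windows measure the dependence on the profile alone. Table II shows the effect of varying the other inputs one at a time. In each case $B\Xi_c'$ stays bound and the lightest state stays below $B_s\Lambda_c$.

**Table II.** Sensitivity of the bounds, in MeV.

| Variation | Least $B\Xi_c'$ binding | Upper limit on lightest $udsc\bar b$ mass |
|---|---|---|
| None | 29.9 | 7595 |
| $E_0=2.1$ MeV (LHCb systematic error [2]) | 13.2 | 7646 |
| $\int v$ larger by 50%, same $E_0$ | 23.0 | 7627 |
| Five-flavor potential 20% weaker than for $P_c$ | 15.8 | 7630 |
| $K^*$ exchange scaled by $3/4\simeq m_\rho^2/m_{K^*}^2$ | 29.9 | 7628 |

The hidden-charm sector provides two tests. First, Theorem 1 gives a $\bar D^*\Sigma_c$ binding energy of 10.4–10.9 MeV. The measured spin average of the $P_c(4440)$ and $P_c(4457)$ is 10.5 or 16.1 MeV, depending on the spin assignment. Their 17 MeV splitting is absent from Eq. (1), so rows with several $J$ should be read as spin averages.

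Second, Eq. (5) puts a $\bar D\Xi_c$–$\bar D_s\Lambda_c$ state below 4225 MeV, in agreement with the 4199 MeV of Feijoo et al. [11]. If the $P_{cs}(4338)$ [13] is instead the lowest state of this block, then Eq. (2) overestimates its attraction, and the first two rows of Table I would not apply. The other rows do not involve this block.

We now drop the vector-exchange form altogether. Consider any number of channels with

$$H=\frac{p^2}{2\mu}+\Delta+V,\qquad H'=\frac{p^2}{2\mu'}+\Delta'+V,\qquad \lambda=\frac{\mu'}{\mu}>1,$$

where the diagonal matrices $0\le\Delta'\le\Delta$ contain the thresholds, measured from the lowest one. For $r\le R$, the Hermitian interaction $V$ may be nonlocal, spin dependent or repulsive. For $r>R$, we require that it be local, vanish at infinity and satisfy $\Delta+V\ge-w$ with $w\ge0$.

**Theorem 2.** *Suppose $H$ has a state with binding energy $E_0=w+\gamma^2/2\mu$, $\gamma>0$. Then $H'$ has a state of the same quantum numbers with binding energy at least $E'=w+\gamma'^2/2\mu'$, where $\gamma'>0$ and $k\in(0,\pi/R)$ solve*

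$$k^2+\gamma'^2=\lambda(k^2+\gamma^2),\qquad k\cot kR+\gamma'=\lambda(k\cot kR+\gamma).\tag{7}$$

*For $w=0$ the bound is attained.*

This is the optimal finite-range form of the monotonicity statement of Ref. [3]. The idea of bounding the mass dependence through the kinetic energy goes back to Bertlmann and Martin [14]. The theorem allows tensor forces and mixing with closed vector meson–baryon channels, and it does not use $f$.

With the $P_c(4312)$ as input, $B\Xi_c'$ is bound by at least 20.9 MeV for $R=1$ fm and 15.9 MeV for $R=1.5$ fm, both at $w=0$. For $R=2$ fm and $w=2$ MeV the bound is 13.2 MeV. We can also treat $\bar D^*\Sigma_c$ as a single channel with $R=1.5$ fm and $w=0$. The $B^*\Xi_c'$ partners of the $P_c(4440)$ and $P_c(4457)$ are then bound by at least 30 and 9.9 MeV, whatever the spin-spin force.

*Summary:* We have replaced the choice of a regulator for five-flavored pentaquarks by inequalities that hold for a whole class of potentials. Within vector-meson exchange, the $P_c(4312)$ implies 34 bound states, with the mass limits of Table I. The binding of the $B\Xi_c'$ state survives for any flavor-symmetric force of finite range.

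These statements assume that the $P_c(4312)$ is a $\bar D\Sigma_c$ bound state, and they neglect open channels. We therefore do not predict widths. For orientation, including the open channels moved the $B\Xi_c'$ pole by 1.8 MeV in Ref. [4]. The natural search regions are 7.50–7.65 GeV and 7.81–7.94 GeV in the $B_c^{(*)}\Lambda$ invariant mass.

## SUPPLEMENTAL MATERIAL

### A. Potentials and transition coefficients

The kernel of Ref. [4] is $C_{ab}(\omega_a+\omega_b)/4f^2$, with meson energies $\omega_a$. Dividing by $\sqrt{2\omega_a\,2\omega_b}$ gives $C_{ab}/4f^2$, up to terms quadratic in the relative difference of the meson energies. This is the normalization in Eq. (1).

The coefficients are known [1,4,5] and can be checked as follows. Exchange of the vector nonet swaps the flavor of the meson's light quark, labeled 3, with that of a light quark in the baryon. Hence $C=P_{13}+P_{23}$, where $P_{ij}$ are flavor transpositions.

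The sum $P_{12}+P_{13}+P_{23}$ equals $-3$, $0$ and $3$ on the singlet, octet and decuplet. For antitriplet baryons $P_{12}=-1$, so $C$ has eigenvalues $-2$ and $1$. For sextet baryons $P_{12}=1$, and the eigenvalues are $-1$ and $2$. The $\bar D\Sigma_c$ $(I=1/2)$ and $B\Xi_c'$ $(I=0)$ channels are pure octets, so $C=-1$. The diagonal elements for $B_s\Lambda_c$ and $B_s\Sigma_c$ vanish. Trace and determinant then fix Eq. (2), up to a phase convention.

### B. Ground-state wave functions

Set $U=2\mu_0v$. Multiplying $p^2/2\mu-cv$ by $2\mu$ gives $-\nabla^2-\lambda U$. In Secs. B and C, a *profile* is a nonnegative, nonincreasing radial function in $L^1\cap L^2(\mathbb R^3)$, and all integrals are over $d^3r$.

Let $\psi$ and $\tilde\psi$ be the positive normalized ground states at couplings $1$ and $\lambda>1$, with eigenvalues $-\gamma^2<0$ and $-\tilde\gamma^2$. Using $\psi$ as a trial function gives

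$$\tilde\gamma^2\ge\lambda\gamma^2+(\lambda-1)\int|\nabla\psi|^2>\lambda\gamma^2.\tag{S1}$$

**Lemma 1.** *The function $\psi$ is strictly decreasing, the ratio $\omega=\tilde\psi/\psi$ is nonincreasing, and $\tilde\psi^2$ is a convex function of $\psi^2$.*

The first two properties are standard Sturm-type facts; see Refs. [10,15]. We include their short proofs.

*Proof.* Define $P=-r^2\psi'$ and $\tilde P=-r^2\tilde\psi'$. Both vanish at $0$ and at $\infty$, and

$$P'=(U-\gamma^2)r^2\psi,\qquad \tilde P'=(\lambda U-\tilde\gamma^2)r^2\tilde\psi.$$

Each bracket is nonincreasing and is negative at large $r$. Thus $P$ and $\tilde P$ first rise and then fall, and are positive for $r>0$. This proves the first claim.

The function $W=\tilde P\psi-P\tilde\psi=-r^2\psi^2\omega'$ also vanishes at both ends, and

$$W'=\big[(\lambda-1)U-\tilde\gamma^2+\gamma^2\big]r^2\psi\tilde\psi.$$

The same argument gives $W\ge0$, which is the second claim.

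Next we show that $Z=\tilde P'P-\tilde PP'\le0$. Consider

$$q=\frac{\tilde P'}{P'}=\omega\left[\lambda-\frac{\tilde\gamma^2-\lambda\gamma^2}{U-\gamma^2}\right].$$

By Eq. (S1), there are three cases.

1. If $\lambda U(r)>\tilde\gamma^2$, then on $(0,r]$ we have $P'>0$, and $q$ is a product of positive nonincreasing functions. Integrating $\tilde P'=qP'$ from $0$ gives $\tilde P(r)\ge q(r)P(r)$. Hence $Z=P'(qP-\tilde P)\le0$.
2. If $\gamma^2\le U(r)\le\tilde\gamma^2/\lambda$, then $\tilde P'\le0\le P'$, so $Z\le0$.
3. If $U(r)<\gamma^2$, then on $[r,\infty)$ we have $P'<0$, and $q$ is again positive and nonincreasing. Integrating from $\infty$ gives $\tilde P(r)\le q(r)P(r)$, so $Z\le0$.

Thus $\tilde P/P$ is nonincreasing. The slope $d\tilde\psi^2/d\psi^2=\omega\tilde P/P$ is then nonincreasing in $r$, and therefore nondecreasing in $\psi^2$. ∎

### C. Comparison of profiles

**Lemma 2.** *Let $U_0$ and $U_1$ be profiles with the same integral and the same $\gamma>0$. Suppose that $D=U_1-U_0$ is $\ge0$, $\le0$ and $\ge0$ on three consecutive intervals $I_1,I_2,I_3$ that cover $(0,\infty)$. Then $\tilde\gamma_1\ge\tilde\gamma_0$ for every $\lambda>1$.*

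*Proof.* We first note that two distinct profiles with the same integral and the same $\gamma$ must cross at least twice. Equality of the eigenvalues gives $\int D\psi_0\psi_1=0$. Together with $\int D=0$, this gives, for any $r_*>0$,

$$\int D\,\big[\psi_0\psi_1-\psi_0(r_*)\psi_1(r_*)\big]=0.$$

If $D$ changes sign at most at $r_*$, the integrand has one sign by Lemma 1, and so $D=0$. We may therefore assume that $d_i=\int_{I_i}|D|>0$ for $i=1,2,3$.

For $t\in[0,1]^3$, define $U_t=U_0+t_iD$ on $I_i$. This function is nonincreasing on each interval. It satisfies $U_t\ge U_0$ on $I_1$ and $U_t\le U_0$ on $I_2$. It also satisfies $U_t\ge U_1$ on $I_2$ and $U_t\le U_1$ on $I_3$. So it has no upward jump at either boundary, and it is a profile.

Let $X_i$ and $Y_i$ be the averages of $\psi_t^2$ and $\tilde\psi_t^2$ over $I_i$, with weight $|D|/d_i$. By Lemma 1, $X_1>X_2>X_3$, so that

$$\alpha(t)=\frac{X_2-X_3}{X_1-X_3}\in(0,1).$$

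Starting from $t=0$, follow the flow

$$d_1\dot t_1=\alpha,\qquad d_2\dot t_2=1,\qquad d_3\dot t_3=1-\alpha.\tag{S2}$$

It conserves $\int U_t$. The Feynman–Hellmann theorem, with $\tau$ the flow parameter, gives

$$\frac{d\gamma^2}{d\tau}=\alpha X_1-X_2+(1-\alpha)X_3=0,\qquad \frac{d\tilde\gamma^2}{d\tau}=\lambda\big[\alpha Y_1-Y_2+(1-\alpha)Y_3\big].\tag{S3}$$

Let $\ell$ be the affine function of $\psi_t^2$ that equals $\tilde\psi_t^2$ at the two ends of $I_2$. By the first equation, $\ell$ contributes nothing to the second bracket. By convexity, $\tilde\psi_t^2-\ell$ is $\ge0$ on $I_1$ and $I_3$, and $\le0$ on $I_2$. Hence $d\tilde\gamma^2/d\tau\ge0$.

Since $\gamma$ is conserved, the ground state stays isolated and simple, and $\alpha$ is smooth along the flow. All $t_i$ increase, and one of them reaches $1$ by $\tau=d_2$. At that point $U_1-U_t$ vanishes on one interval, so it changes sign at most once. By the first paragraph, $U_t=U_1$. Thus $\tilde\gamma$ passes from $\tilde\gamma_0$ to $\tilde\gamma_1$ without decreasing. ∎

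*Proof of Theorem 1.* An admissible profile has $\gamma=\sqrt{2\mu_0E_0}=137.38$ MeV and

$$\eta\equiv\frac{\gamma}{4\pi}\int U=\frac{\mu_0\gamma}{8\pi f^2}=0.6848.$$

For a square well of radius $b$ and height $\bar U$, matching the wave function at $r=b$ gives $\sqrt{\bar U}\,b=\theta_0/\sin\theta_0$ and $\gamma b=-\theta_0\cot\theta_0$. Hence

$$3\eta=-\theta_0^3\cos\theta_0/\sin^3\theta_0.$$

This has a unique solution in $(\pi/2,\pi)$, namely $\theta_0=1.8575$. It gives $b=0.787$ fm and $v_0=E_0/\cos^2\theta_0$. Replacing $\bar U$ by $\lambda\bar U$ yields Eq. (3).

For any admissible $U$, the difference between $U$ and this well is nonincreasing for $r<b$ and nonnegative for $r>b$. It therefore has the sign pattern of Lemma 2, and $E\ge E_{\min}$.

For $U=\bar Ue^{-\beta r}$, the radial solution is $r\psi\propto J_{\nu_0}(j_{\nu_0}e^{-\beta r/2})$, with $\nu_0=2\gamma/\beta$ and $j_{\nu_0}=2\sqrt{\bar U}/\beta$. Hence $4\eta=\nu_0j_{\nu_0}^2$. This gives $\nu_0=0.3271$ and $j_{\nu_0}=2.8936$, and rescaling $\bar U$ yields Eq. (4).

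If $\ln U$ is concave, then $\ln(\bar Ue^{-\beta r})-\ln U$ is convex, and the set where it is negative is an interval. Lemma 2, with the exponential as $U_1$, gives $E\le E_{\max}$.

Finally, a smaller value of $\int v$ leads to a narrower and deeper comparison well $U_1$ than the well $U_0$ above. Their difference $D$ changes sign once, from $+$ to $-$, and $\int D\psi_0\psi_1=0$. Since $\omega_0\omega_1$ is nonincreasing,

$$(\tilde\gamma_1^2-\tilde\gamma_0^2)\int\tilde\psi_0\tilde\psi_1=\lambda\int D\,\psi_0\psi_1\,\omega_0\omega_1\ge0.$$

The lower bound therefore remains valid. ∎

### D. General interactions of finite range

*Proof of Theorem 2.* We take $V$ to be relatively form compact, so that the continuum starts at zero. Equation (7) reads

$$\gamma'^2=\lambda\gamma^2+(\lambda-1)k^2,\qquad \gamma'=\lambda\gamma+(\lambda-1)k\cot kR.\tag{S4}$$

On $0<k<\pi/R$, the first expression for $\gamma'$ increases from $\sqrt\lambda\,\gamma$. The second decreases from a larger value to $-\infty$. So there is exactly one solution, and $\gamma'>\gamma$.

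Let $\Psi$ be the given bound state. Regard $u(r)=r\Psi$ as a vector in the angular and channel variables, and set $\rho=\|u\|$. For $r>R$, the Schrödinger equation, the positivity of the centrifugal term and $\Delta+V\ge-w$ give $\mathrm{Re}(u,u'')\ge\gamma^2\rho^2$. Since $|\rho'|\le\|u'\|$, it follows that $\rho''\ge\gamma^2\rho$. Then $(\rho'+\gamma\rho)e^{-\gamma r}$ is nondecreasing. If it were ever positive, $\rho$ would grow exponentially. Hence $\rho'\le-\gamma\rho$ for $r>R$.

Take the trial state $h\Psi$, with $h=1$ for $r\le R$ and $h=e^{-(\gamma'-\gamma)(r-R)}$ outside. Because $h$ commutes with $V$, the standard localization identity [16] gives

$$\langle h\Psi|H+E_0|h\Psi\rangle=\frac1{2\mu}\int_0^\infty h'^2\rho^2\,dr.$$

Put $\phi=h\rho$. We use $\langle h\Psi|p^2|h\Psi\rangle\ge\int\phi'^2dr$, the condition $\Delta'\le\Delta$, and $2\mu'(E'-E_0)=(\lambda-1)k^2$. Together they give

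$$2\mu'\langle h\Psi|H'+E'|h\Psi\rangle\le Q\equiv\int_0^\infty\big[\lambda h'^2\rho^2-(\lambda-1)(\phi'^2-k^2\phi^2)\big]dr.\tag{S5}$$

Inside, completing the square gives

$$\int_0^R(\phi'^2-k^2\phi^2)\,dr=k\cot(kR)\,\phi(R)^2+\int_0^R(\phi'-k\phi\cot kr)^2dr.$$

Outside, write $\phi'=-(\gamma'+s)\phi$ with $s(r)\ge0$. Then $\phi(R)^2=2\int_R^\infty(\gamma'+s)\phi^2dr$. We insert both relations in Eq. (S5), drop the square, and use Eq. (S4). The terms independent of $s$ cancel, leaving

$$Q\le-\int_R^\infty\big[(\lambda-1)s^2+2\lambda(\gamma'-\gamma)s\big]\phi^2\,dr\le0.$$

The variational principle proves the bound.

For optimality, take one S-wave channel and $w=0$. Let $u$ and $\tilde u$ both equal $\sin kr$ for $r\le R$, and continue them continuously by multiples of $e^{-\gamma r}$ and $e^{-\gamma'r}$, respectively. Define $g=(p^2/2\mu+E_0)u$, so that

$$2\mu\,g=(k^2+\gamma^2)\sin(kr)\,\Theta(R-r)+(k\cot kR+\gamma)\sin(kR)\,\delta(r-R).$$

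Equation (7) says precisely that $g=(p^2/2\mu'+E')\tilde u$ as well. Also $\langle g|u\rangle=\langle g|\tilde u\rangle$, because $g$ is supported in $r\le R$. The separable potential $V=-|g\rangle\langle g|/\langle g|u\rangle$ therefore binds $u$ by $E_0$ at mass $\mu$, and $\tilde u$ by $E'$ at mass $\mu'$. Having rank one, it has no other bound state. ∎

In the application, the thresholds of the sextet channels are $\Delta=(0,141.3,64.6,205.9)$ MeV and $\Delta'=(0,45.2,67.1,112.3)$ MeV. The third entry violates $\Delta'\le\Delta$ by 2.5 MeV. If this D-wave channel is retained, the bound is lowered by at most 2.5 MeV times its weight in the trial state. The five values quoted after Theorem 2 correspond, in order, to $k=256.7$, $195.7$, $154.9$, $227.3$ and $176.3$ MeV.

### E. Numerical input and further results

We use the following masses in MeV, averaged over the measured charge states:

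- $(\bar D,\bar D^*,\bar D_s,\bar D_s^*)=(1867.3,\ 2008.6,\ 1968.4,\ 2112.2)$;
- $(B,B^*,B_s,B_s^*)=(5279.5,\ 5324.7,\ 5366.9,\ 5415.4)$;
- $(\Lambda_c,\Xi_c,\Xi_c',\Xi_c^*,\Sigma_c,\Sigma_c^*)=(2286.5,\ 2469.1,\ 2578.5,\ 2645.6,\ 2453.5,\ 2518.1)$;
- $(\Lambda_b,\Xi_b,\Xi_b',\Xi_b^*,\Sigma_b,\Sigma_b^*)=(5619.6,\ 5794.5,\ 5935.1,\ 5954.0,\ 5813.1,\ 5832.5)$.

For example, $B\Xi_c'$ has $\mu=1732.4$ MeV and $\lambda=1.634$. Equations (3) and (4) give $\theta=2.1162$ and $\nu=0.9017$, which yields Eq. (6).

In Eq. (5), we take $x=1/2$ and $c_1=2.15$ for $I=0$. For $I=1$ we take $x=1/3$, with $c_1=1.18$ for $udsc\bar b$ and $c_1=1.15$ for $udsb\bar c$. These are trial parameters, and any values that keep $\lambda>1$ give valid bounds. Here every $\lambda$ exceeds 1.28. The intermediate values are listed in Table T1.

**Table T1.** Values entering Table I, with energies in MeV. Rows are labeled by their first channel, and $\lambda=\bar c\bar\mu/\mu_0$.

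| Block | $I$ | $\bar M$ | $\lambda$ | $E_{\min}$ | $M_a-E_{\max}(\mu_a,c_a)$ |
|---|---|---|---|---|---|
| $B\Xi_c$ | 0 | 7701.0 | 2.964 | 106.6 | 7502.9, 7503.0 |
| $B^*\Xi_c$ | 0 | 7747.9 | 2.972 | 106.8 | 7547.5, 7551.0 |
| $B\Xi_c'$ | 0 | 7858.0 | 1.634 | 29.9 | 7816.6 |
| $B^*\Xi_c'$ | 0 | 7903.2 | 1.638 | 30.1 | 7861.6 |
| $B\Xi_c^*$ | 0 | 7925.1 | 1.662 | 30.7 | 7882.3 |
| $B^*\Xi_c^*$ | 0 | 7970.3 | 1.667 | 30.9 | 7927.2 |
| $B\Xi_c'$ | 1 | 7832.9 | 1.603 | 29.1 | 7792.0, 7790.9 |
| $B^*\Xi_c'$ | 1 | 7880.3 | 1.607 | 29.2 | 7836.9, 7839.2 |
| $B\Xi_c^*$ | 1 | 7898.4 | 1.631 | 29.9 | 7857.2, 7854.2 |
| $B^*\Xi_c^*$ | 1 | 7945.8 | 1.636 | 30.0 | 7902.1, 7902.5 |
| $\bar D\Xi_b$ | 0 | 7624.9 | 2.590 | 96.2 | 7456.7, 7454.5 |
| $\bar D^*\Xi_b$ | 0 | 7767.5 | 2.732 | 100.4 | 7585.5, 7589.2 |
| $\bar D\Xi_b'$ | 0 | 7802.4 | 1.340 | 20.9 | 7776.4 |
| $\bar D^*\Xi_b'$ | 0 | 7943.7 | 1.415 | 23.4 | 7913.7 |
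| $\bar D\Xi_b^*$ | 0 | 7821.3 | 1.341 | 21.0 | 7795.2 |
| $\bar D^*\Xi_b^*$ | 0 | 7962.6 | 1.416 | 23.4 | 7932.5 |
| $\bar D\Xi_b'$ | 1 | 7788.5 | 1.371 | 22.0 | 7760.3, 7759.7 |
| $\bar D^*\Xi_b'$ | 1 | 7931.4 | 1.446 | 24.4 | 7896.5, 7900.1 |
| $\bar D\Xi_b^*$ | 1 | 7807.7 | 1.372 | 22.0 | 7779.2, 7779.1 |
| $\bar D^*\Xi_b^*$ | 1 | 7950.7 | 1.447 | 24.4 | 7915.3, 7919.5 |

Finally, we explain the remark on the loop function of Refs. [4,7]. For constituent masses $m_1,m_2$ in GeV, subtraction constant $a$ and binding momentum $\kappa$, it is a positive multiple of

$$a+\frac{2(m_1\ln m_1+m_2\ln m_2)}{m_1+m_2}+\frac{2\pi\kappa}{\sqrt s}+O(\kappa^2).$$

For $a=-3.1$, the constant part is about $-0.25$ for both $B\Xi_c$ and $B_s\Lambda_c$. The loop function therefore turns positive about 30 MeV below each threshold, whereas the free resolvent of a Hamiltonian is negative everywhere below threshold. The pole at 7720 MeV lies close to this zero in the $B\Xi_c$ channel, and the pole at 7596 MeV lies beyond it in both channels.
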